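\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\begin{center}
{\Large\bf Massless spin 2 excitations on Einstein and\\[4pt] non-Einstein backgrounds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Deser and Henneaux showed that gauge invariance of a linear spin 2 field forces its background to be an Einstein space and ties its apparent mass to the cosmological constant. Their argument prescribes the form of the couplings and of the gauge transformations. This note prescribes neither. Keeping only the Pauli--Fierz second-derivative terms, we find the necessary and sufficient condition for masslessness in every dimension $n\ge4$. It involves the metric and a symmetric trace-free tensor $A_{abc}$, and reduces to Einstein's equations when $A=0$. In four dimensions $A$ must vanish wherever the Pontryagin density does not. Hence Kerr carries exactly one massless spin 2 field, and Kerr--Newman none. In general, however, the Einstein condition is not necessary: every Hessian metric, and the whole Reissner--Nordstr\"om exterior, carries a gauge-invariant spin 2 field with two polarizations.
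\end{abstract}

\section{Introduction}

The Pauli--Fierz action loses its gauge invariance on a general curved space, by terms involving the Ricci tensor \cite{AD}. Deser and Henneaux showed in \cite{DH1} that neither non-minimal terms $\sim hRh$ nor curvature corrections to the gauge transformation repair this. In \cite{DH2} they left the field's apparent mass free, and found that invariance makes the background Einstein with $\Lambda=-m^2$. The field is then a perturbation of cosmological General Relativity (GR). This places spin 2 between spin $3/2$, whose tuned mass underlies cosmological supergravity \cite{T}, and the higher spins, which are obstructed by the Weyl tensor as well \cite{AD2}. Non-Einstein backgrounds are known for massive \cite{BDS,MV} and partially massless \cite{BDHS} spin 2. For the massless field the Einstein condition has, to our knowledge, always been regarded as necessary.

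The background plays two roles in these arguments. It fixes the light cones through the kinetic term, and it supplies the connection in $\delta h_{ab}=D_a\xi_b+D_b\xi_a$. Masslessness by itself does not say that this connection is metric. If it is not, the action contains terms $\sim hDh$, which are absent from the ansatz of \cite{DH1,DH2}.

We therefore allow arbitrary lower-order terms in the action, and gauge transformations of any form and any differential order. Section 2 reduces the latter to first order. Section 3 derives the exact condition on the background, statement (I). Section 4 shows that in four dimensions the conclusion of \cite{DH2} survives, up to a conformal factor, wherever the Pontryagin density is non-zero, statement (II). Section 5 shows that it fails without this proviso, statement (III).

Several ingredients come from earlier work. Our field strength is, up to algebraic terms, the Calabi operator, whose trace Eastwood used to obtain linearized GR on Einstein spaces \cite{E}. The structures that emerge are the Codazzi, or statistical, structures of affine geometry \cite{Ku,Fox}. Amari and Armstrong proved that Hessian metrics have vanishing Pontryagin forms \cite{AA}; in four dimensions (II) extends this to a larger class. The flat-space vertex in Section 5 is of the known tensor-Galileon type \cite{CKRS,BX}.

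\section{General excitations}

Let $g$ be a smooth Lorentzian metric in dimension $n\ge4$, with covariant derivative $D$ and $[D_a,D_b]v^c=R_{ab}{}^c{}_dv^d$. Indices are moved with $g$. A star on an operator denotes its formal adjoint, and $\tau h=h-\frac12g\tr h$. We consider all actions
\begin{gather}
I=\tfrac12\int d^nx\sqrt{-g}\;h^{ab}(Ph)_{ab},\qquad P=P^*,\nonumber\\
(\tau^{-1}Ph)_{ab}=\Box h_{ab}-2D_{(a}D^ch_{b)c}+D_aD_b\tr h+\cdots ,\label{action}
\end{gather}
for a symmetric tensor $h$. The dots are arbitrary terms of order one and zero with smooth real coefficients, not necessarily built from $g$. The rescaling
\begin{equation}\label{weyl}
g\to e^{2\phi}g,\qquad h\to e^{(6-n)\phi/2}h
\end{equation}
rewrites any such action as one of the same form for the new metric. So only the conformal class of $g$ can be restricted.

We call the field \emph{massless} if it has $n$ independent gauge symmetries. This means that $P\mathcal K=0$ for some linear differential operator $\mathcal K$ acting on $n$ arbitrary functions. Each function may enter with its own order. Independence means that, at a dense set of points, the $n$ principal symbols are linearly independent for some wave vector $k$.

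Write $(g\wedge S)_{abcd}=g_{ac}S_{bd}+g_{bd}S_{ac}-g_{ad}S_{bc}-g_{bc}S_{ad}$. Replacing $D$ by $k$ in the leading terms of $P$ gives
\begin{equation}\label{symbol}
(p(k)h)_{ab}=(g\wedge\tau h)_{acbd}\,k^ck^d ,
\end{equation}
which is transverse to $k$. For $k^2\ne0$ the kernel of $p$ consists of the tensors $\kappa(k)\xi=k_a\xi_b+k_b\xi_a$, and every transverse $t$ equals $p(\tau^{-1}t/k^2)$.

We will often use a \emph{counting rule}. Let $K$ be a first-order operator with leading part $2D_{(a}\xi_{b)}$, and let $N$ be a non-zero differential operator of order $j\le1$. Then $K^*N$ and $NK$, when defined, have order exactly $j+1$. Indeed, if the order of $K^*N$ dropped, the symbol $t_{ab}(k)$ of $N$ would be transverse for all $k$. For $j=0$ it then vanishes. For $j=1$, $t_{ab}=t_{abc}k^c$ with $t_{abc}$ symmetric in $ab$ and skew in $ac$, and such a tensor also vanishes. The statement for $NK$ follows by taking adjoints.

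Suppose now that the field is massless, and let $K_0\xi=2D_{(a}\xi_{b)}$. We use the standard calculus of pseudodifferential symbols \cite{H} on a conic open set where $k^2\neq0$ and the symbol of $\mathcal K$ has rank $n$. An identity between polynomial symbols found on such a set holds for all $k$.

The symbol of $\mathcal K$ spans $\ker p$. Composing $\mathcal K$ on the right with an elliptic operator, we obtain $P(K_0+Z)=0$ with $Z$ of order zero and symbol $z$. Since $p\kappa=0$, the differential operator $PK_0$ has order at most two; call its second-order part $q(k)$. From $PK_0=-PZ$ and $P=P^*$ we get
\begin{equation}\label{schur}
q=-pz,\qquad K_0^*PK_0=Z^*PZ .
\end{equation}
Fix a real $\xi$ and put $t=q\xi$. By the first equation $t$ is transverse. By the second,
\[
\frac1{k^2}\Big(t_{ab}t^{ab}-\frac{(\tr t)^2}{n-2}\Big)
\]
is, up to sign, a component of the symbol of a differential operator, hence a polynomial. The bracket therefore vanishes for null $k$. There it equals the squared norm of the trace-free part of $t$ on the Euclidean screen $k^\perp/k$. So that part is zero.

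A transverse symmetric tensor quadratic in $k$ has the form $t_{ab}=U_{acbd}k^ck^d$, where $U$ has the symmetries of a Riemann tensor. Split $U$ into a Weyl tensor and a term $g\wedge S$. The latter is pure trace on the screen, so the Weyl part has vanishing screen components for every null $k$. The Weyl tensors with this property form a proper Lorentz-invariant subspace, which is zero by irreducibility. By (\ref{symbol}), then, $q=-pz_0$ with $z_0$ independent of $k$. The tensor $z_0$ is a fixed linear function of the coefficients of $q$, so it is smooth everywhere.

Put $K=K_0+z_0$, so that $PK$ has order at most one. As $z-z_0\in\ker p$, a further composition with $1+(\text{order}-1)$ gives $P(K+Z')=0$ with $Z'$ of order $-1$. Thus $K^*PK=Z'^*PZ'$ has order at most zero, and the counting rule gives $PK=0$. This holds on a dense set, hence everywhere.

We conclude that \emph{a massless field is always invariant under}
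\begin{equation}\label{gauge}
\delta h_{ab}=(K\xi)_{ab}=\nabla_a\xi_b+\nabla_b\xi_a,\qquad \nabla_a\xi_b=D_a\xi_b-C^c{}_{ab}\xi_c ,
\end{equation}
\emph{for a torsion-free connection $\nabla=D+C$.} The connection is unique, because by (\ref{symbol}) no non-zero tensor lies in $\ker p(k)$ for all $k$.

\section{Consistent backgrounds}

It remains to find which pairs $(g,\nabla)$ occur. Let $\cR_{ab}{}^c{}_d$ be the curvature of $\nabla$, put $\rho_{be}=g^{ac}\cR_{baec}$, and define
\begin{gather*}
\gamma_{cdb}=\nabla_ch_{db}-\nabla_dh_{cb},\qquad F_{abcd}=\nabla_a\gamma_{cdb}-\nabla_b\gamma_{cda},\\
F_{bd}=g^{ac}F_{a(b|c|d)},\qquad E_{bd}=F_{bd}-\tfrac12g_{bd}F^c{}_c .
\end{gather*}
Up to terms algebraic in $h$, $F_{abcd}$ has the symmetries of a Riemann tensor. The operator $h\mapsto E$ has the same leading part as $P$.

For $h=K\xi$ and $\lambda_{ab}=\nabla_{[a}\xi_{b]}$, the cyclic identity gives $\gamma_{cdb}=2\nabla_b\lambda_{cd}-2\cR_{cd}{}^e{}_b\xi_e$. Differentiating once more and using $\nabla_a\xi_e=\lambda_{ae}+\frac12h_{ae}$, we find
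\begin{gather}
F_{bd}=-2X_{bd}-\cR^a{}_{(b}{}^e{}_{d)}h_{ae}-\rho_{(b}{}^eh_{d)e}+(\text{terms algebraic in }\xi),\label{var}\\
X_{bd}=\cR_{abed}\lambda^{ae}-\rho_b{}^e\lambda_{ed}+(b\leftrightarrow d).\label{X}
\end{gather}
So $EK$ has order at most one. If $PK=0$, the counting rule shows that $P-E$ is algebraic. At a point, $\xi$, $\lambda$ and $K\xi$ are independent. Invariance therefore requires $X=0$ for all $\lambda$, and it fixes the operator completely:
\begin{equation}\label{P}
(\tau^{-1}Ph)_{bd}=F_{bd}+\cR^a{}_{(b}{}^e{}_{d)}h_{ae}+\rho_{(b}{}^eh_{d)e}.
\end{equation}

Next we impose the Noether identity $K^*P=0$. Let $\simeq$ denote equality up to terms with at most one derivative of $h$, and put
\[
u_a=g^{bc}C_{abc},\qquad B_{abc}=C_{abc}-C_{bac}.
\]
By the definition of $F$, $\nabla_{[p}F_{ab]cd}\simeq0$. Write $\nabla=D+C$ here; the $C$ terms acting on $a,b$ cancel. Contraction with $g^{ac}g^{bd}$ gives
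\[
D^aE_{pa}+C^a{}_p{}^cF_{ac}-u^aF_{pa}+C^{abc}F_{pcab}\simeq0 .
\]
Since $(K^*E)_p=-2(D^aE_{pa}+C_p{}^{ac}E_{ac})$, it follows that
\begin{equation}\label{noether}
\tfrac12(K^*E)_p\simeq\tfrac12B^{abc}F_{pcab}+B_{apc}F^{ac}-u^aE_{pa}.
\end{equation}
The right side must vanish for every tensor $F_{abcd}$ with Riemann symmetries, since all of these arise from second derivatives of $h$ at a point.

Write $B_{abc}=B^0_{abc}+g_{ac}\beta_b-g_{bc}\beta_a$ with $B^0$ trace-free, and take $F=g\wedge S$. The condition becomes
\[
(n-3)B^0_{apc}S^{ac}-(n-2)(u+2\beta)^a(S_{pa}-g_{pa}\tr S)=0 .
\]
The choice $S=g$ gives $u=-2\beta$. General $S$ then makes $B^0$ totally skew, so $B^0=0$ because $B_{[abc]}=0$. Hence
\[
C_{abc}=A_{abc}+g_{ab}v_c+g_{ac}v_b+g_{bc}w_a ,
\]
with $A$ totally symmetric and trace-free. Here $\beta=v-w$ and $u=2v+nw$, so $4v+(n-2)w=0$. With $\Upsilon=-w$,
\begin{equation}\label{C}
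C^a{}_{bc}=A^a{}_{bc}+\tfrac{n-2}4(\delta^a_b\Upsilon_c+\delta^a_c\Upsilon_b)-g_{bc}\Upsilon^a .
\end{equation}

The trace of (\ref{X}) is $4\rho_{ab}\lambda^{ab}$, so $\rho$ must be symmetric. Now
\[
\rho_{ab}=R_{ab}+D_au_b-D^cC_{bac}+(\text{terms quadratic in }C).
\]
The quadratic terms are combinations of $A_{acd}A_b{}^{cd}$, $A_{abc}\Upsilon^c$, $\Upsilon_a\Upsilon_b$ and $g_{ab}\Upsilon^2$, all symmetric. Therefore
\[
\rho_{[ab]}=D_{[a}(u+v-w)_{b]}=-\tfrac{n+2}4D_{[a}\Upsilon_{b]},
\]
and $\Upsilon$ is closed. Under (\ref{weyl}), with $\xi$ rescaled like $h$, $A^a{}_{bc}$ is unchanged and $\Upsilon\to\Upsilon-d\phi$. Locally we may thus set $\Upsilon=0$, which fixes the conformal frame up to a constant.

In this frame $C=A$. The part of $\cR_{abcd}$ that is skew in $cd$ is
\[
R_{abcd}+A_{cae}A^e{}_{bd}-A_{cbe}A^e{}_{ad}.
\]
It has Riemann symmetries and drops out of the first term of (\ref{X}) on symmetrization. The part symmetric in $cd$ is $\Delta_{abcd}=D_aA_{bcd}-D_bA_{acd}$. Put
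\begin{gather*}
J_{ab}=D^cA_{abc},\qquad \mathcal A_{ab}=R_{ab}-A_{acd}A_b{}^{cd},\\
\Sigma(S)_{abcd}=g_{ac}S_{bd}+g_{ad}S_{bc}-g_{bc}S_{ad}-g_{bd}S_{ac}.
\end{gather*}
Then $\rho=\mathcal A-J$ and $X_{cd}=\lambda^{ab}\big(\Delta+\frac12\Sigma(\rho)\big)_{abcd}$. We have $\Sigma(g)=0$, $g^{ac}\Sigma(S)_{abcd}=n[S_{bd}]_0$ and $g^{ac}\Delta_{abcd}=J_{bd}$, where $[\ ]_0$ is the trace-free part. So $X=0$ is equivalent to the background equations
\begin{equation}\label{main}
D_aA_{bcd}-D_bA_{acd}=\tfrac1n\Sigma(J)_{abcd},\qquad
\big[R_{ab}-A_{acd}A_b{}^{cd}\big]_0=\tfrac{n-2}n\,J_{ab}.
\end{equation}

These equations are also sufficient. Given a solution, put $\nabla=D+A$ and define $P$ by (\ref{P}). By (\ref{var}), $PK=\Xi$ is algebraic. By (\ref{noether}) with $B=u=0$, $K^*P$ has order at most one. The operator $N=P-P^*$ has order at most one, and so does $K^*N=K^*P-\Xi^*$. By the counting rule $N$ is algebraic. Next, $K^*NK=K^*\Xi-\Xi^*K$ has order at most one, so two more uses of the rule give $N=0$. Finally, the symbol of $K^*\Xi=\Xi^*K$ says that $\Xi_{abc}$, which is symmetric in $ab$, is skew in $bc$. Hence $\Xi=0$. We have proved:

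\medskip\noindent
(I) \emph{In dimension $n\ge4$, every massless action (\ref{action}) is brought locally by a rescaling (\ref{weyl}) to the form (\ref{P}), where $\nabla=D+A$ and $A$ is a symmetric trace-free solution of (\ref{main}). Conversely, every such solution defines a massless action, invariant under $\delta h_{ab}=2D_{(a}\xi_{b)}-2A_{abc}\xi^c$.}
\medskip

For $A=0$, (\ref{main}) says that $g$ is Einstein. Since $K$ determines $P$, the latter is then the linearized cosmological Einstein operator. In particular, suppose that the dots in (\ref{action}) contain no derivatives of $h$. Then $q=0$ in (\ref{schur}), so $C=0$ and $g$ itself is Einstein. The relation $\Lambda=-m^2$ of \cite{DH2} is thus recovered among all non-derivative couplings, with no assumption on the form of the gauge transformations.

Equations (\ref{main}) have a geometric meaning. For a connection with symmetric Ricci tensor, the projective Weyl tensor is
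\begin{equation}\label{proj}
\cW_{ab}{}^c{}_d=\cR_{ab}{}^c{}_d-\delta^c_a\Pi_{bd}+\delta^c_b\Pi_{ad},\qquad \Pi_{bd}=\tfrac1{n-1}\cR_{ab}{}^a{}_d .
\end{equation}
For $\nabla=D+A$ we have $\Pi=(\mathcal A+J)/(n-1)$ and $\cW_{ab(cd)}=\big(\Delta-\frac12\Sigma(\Pi)\big)_{abcd}$. Taking the trace as before, (\ref{main}) is equivalent to $\cW_{ab(cd)}=0$. In other words, $\cW$ must have all the symmetries of a metric Weyl tensor. (Fox's Einstein equations for such pairs \cite{Fox} include $J=0$, which is not required here.)

This gives a convenient test. \emph{A metric carries a massless field if some torsion-free connection preserving a volume form satisfies}
\begin{equation}\label{test}
\nabla_{[a}g_{b]c}=0,\qquad \cW_{ab(cd)}=0 .
\end{equation}
Indeed, the first condition makes $C$ totally symmetric, $C_{abc}=A_{abc}+3g_{(ab}t_{c)}$, and the volume form makes $t=d\phi$ exact. If $D'$ belongs to $e^{-2\phi}g$, then $\nabla$ differs from $D'+A$ by $2(\delta^a_b\partial_c\phi+\delta^a_c\partial_b\phi)$. Such a projective change leaves $\cW_{ab}{}^c{}_d$ unaltered. So $e^{-2\phi}g$ and $A^a{}_{bc}$ solve (\ref{main}).

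All these fields propagate as gravitons do. The operators
\[
\widehat P=\tau^{-1}P-\tfrac12KK^*\tau,\qquad H=-\tfrac12K^*\tau K
\]
both have leading part $\Box$, and they obey $K^*\tau\widehat P=HK^*\tau$ and $\widehat PK=KH$. On a globally hyperbolic background the gauge $K^*\tau h=0$ can therefore be reached, and it is preserved by the wave equation $\widehat Ph=0$. The residual parameters obey $H\xi=0$. This leaves $\frac12n(n+1)-2n$ polarizations, two for $n=4$, moving on the light cones of $g$.

\section{The Pontryagin obstruction}

In four dimensions (\ref{main}) has a simple integrability condition. Take an orthonormal coframe $\theta^a$. Regard $A_{ab}=A_{abc}\theta^c$ and $\Pi_a=\Pi_{ab}\theta^b$ as one-forms, and $R_{ab}$, $\cW_{ab}$ as matrices of two-forms. Then $A_{ab}\wedge\theta^b=0$ and $\Pi_a\wedge\theta^a=0$. The symmetric and skew parts of (\ref{proj}) read
\begin{equation}\label{forms}
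DA_{ab}=\theta_{(a}\wedge\Pi_{b)},\qquad R_{ab}=\cW_{ab}-(A\wedge A)_{ab}+\theta_{[a}\wedge\Pi_{b]} .
\end{equation}
Apply $D$ to the first equation, using $DDA=R\wedge A-A\wedge R$, and insert the second. The terms cubic in $A$ cancel. What remains is
\begin{equation}\label{int}
\cW_{ac}\wedge A^c{}_b+\cW_{bc}\wedge A^c{}_a=\theta_a\wedge Y_b+\theta_b\wedge Y_a ,
\end{equation}
for some two-forms $Y_a$.

Wedging (\ref{int}) with $A^{ab}$ gives $\tr(\cW\wedge A\wedge A)=0$. Also $\tr A^4=0$ by cyclicity. Each of the three terms of $R_{ab}$ in (\ref{forms}) vanishes when wedged with $\theta^b$, so the last of them does not contribute to $\tr R\wedge R$. Hence
\begin{equation}\label{pont}
\tr R\wedge R=\tr\cW\wedge\cW .
\end{equation}

Now fix a point. Contract (\ref{int}) with $x^ax^b$, for a tangent vector $x$, and wedge with $x_d\theta^d$. The right side drops out. In terms of the harmonic cubic $f(x)=A_{abc}x^ax^bx^c$, the result is ${}^*\cW^{abcd}x_ax_c\partial_b\partial_df=0$. As the dual tensor ${}^*\cW$ is trace-free, this can be written
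\[
{}^*\cW^{abcd}L_{ab}L_{cd}\,f=0,\qquad L_{ab}=x_a\partial_b-x_b\partial_a .
\]
Split the Lorentz generators into commuting angular momenta $j_i$ and $j'_i$. Harmonic cubics have spin $3/2$ under each. The self-dual part of $\cW$ is a complex symmetric trace-free $3\times3$ matrix $\Psi$, and duality multiplies $\Psi$ and $\bar\Psi$ by opposite factors $\pm i$. The condition is therefore
\begin{equation}\label{QQ}
Qf=Q'f,\qquad Q=\Psi_{ik}j_ij_k,\qquad Q'=\bar\Psi_{ik}j'_ij'_k .
\end{equation}

On spin $3/2$ one has $Q^2=\frac32\tr\Psi^2$. This identity is polynomial in $\Psi$, so it suffices to check it for real $\Psi$, which can be rotated to $\operatorname{diag}(\mu-\nu,-\mu-\nu,2\nu)$. Then $Q=\nu(3j_3^2-\frac{15}4)+\mu(j_1^2-j_2^2)$. On each pair of states $j_3=\pm\frac32,\mp\frac12$ it acts as
\[
\begin{pmatrix}3\nu&\sqrt3\,\mu\\ \sqrt3\,\mu&-3\nu\end{pmatrix},
\]
whose square is $9\nu^2+3\mu^2=\frac32\tr\Psi^2$.

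Since $Q$ and $Q'$ commute, (\ref{QQ}) implies $Q^2f=Q'^2f$, that is, $(\operatorname{Im}\tr\Psi^2)f=0$. But $\operatorname{Im}\tr\Psi^2$ is a non-zero constant multiple of the density $\tr\cW\wedge\cW$. By (\ref{pont}),
\begin{equation}\label{PA}
\big({}^*R^{abcd}R_{abcd}\big)\,A_{efp}=0 .
\end{equation}
The Pontryagin form is conformally invariant, so the choice of frame does not matter:

\medskip\noindent
(II) \emph{Let $n=4$, and let ${}^*R^{abcd}R_{abcd}$ be non-zero on a dense set. Then $g$ carries a massless spin 2 field only if it is locally conformal to an Einstein metric, and the field is then the linear perturbation of cosmological GR about that metric.}
\medskip

Consider a Kerr--Newman black hole with mass $M$, rotation parameter $a$ and charge $e$, with $Ma\ne0$. Its Pontryagin density is proportional to $\operatorname{Im}\Psi_2^2$, where
\[
\Psi_2=-M\zeta^{-3}+e^2\zeta^{-3}\bar\zeta^{-1},\qquad \zeta=r-ia\cos\vartheta .
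\]
This density is analytic and not identically zero, so (II) applies.

For $e=0$ the Einstein frame is Kerr itself. Indeed, if $g$ and $e^{2\phi}g$ are both Einstein, their Weyl tensors $W$ are both divergence-free, whence $W_{abcd}D^a\phi=0$. This forces $d\phi=0$ wherever $W_{abcd}W^{abcd}\neq0$. So \emph{linearized GR is the only massless spin 2 field on Kerr.}

For $e\neq0$ the metric is nowhere conformally Einstein, because its Bach tensor is non-zero on a dense set. To see this, note that the scalar curvature vanishes, so the Bach tensor is a non-zero multiple of $\Box R_{ab}$ plus products of the Riemann and Ricci tensors. At large $r$ these products are $O(r^{-7})$, while $\Box R_{tt}=12e^2r^{-6}+O(r^{-7})$; analyticity does the rest. So \emph{Kerr--Newman carries no massless spin 2 field}, whatever the couplings. Note that the Bach tensor argument also holds for $a=0$.

\section{Non-Einstein excitations}

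Where the Pontryagin density vanishes, the situation changes. Let $g_{ab}=\partial_a\partial_b\varphi$ be any Lorentzian Hessian metric. The flat connection $\nabla=\partial$ satisfies (\ref{test}), so $g$ carries a massless field. This case can be checked without Section 3. Take
\begin{equation}\label{hess}
I=\int d^nx\;\epsilon^{a_1\cdots a_n}\epsilon^{b_1\cdots b_n}\,h_{a_1b_1}\,\partial_{a_2}\partial_{b_2}h_{a_3b_3}\;g_{a_4b_4}\cdots g_{a_nb_n},
\end{equation}
with $\epsilon$ the permutation symbol. Under $\delta h_{ab}=2\partial_{(a}\xi_{b)}$ the variation of the second $h$ vanishes identically. That of the first vanishes after an integration by parts, because $\partial_{[a}g_{b]c}=0$.

The two $\epsilon$'s and $n-3$ metrics combine into $(n-3)!\det g$ times the antisymmetrized product of three inverse metrics. This is exactly the Pauli--Fierz structure. After $h\to|\det g|^{-1/4}h$, (\ref{hess}) is a constant multiple of an action (\ref{action}). For $n=4$ it is the familiar coupling of $\varphi$ to the linearized Gauss--Bonnet density. The point is that this vertex alone is a complete kinetic term on the curved metric $\partial\partial\varphi$.

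For black holes, start instead from coordinates $(t,x^i)$ and the connection whose only non-zero components are
\[
\Gamma^i_{tt}=\omega^2x^i,\qquad \omega>0 \text{ constant}.
\]
Its geodesics are the motions of a harmonic oscillator. It preserves the coordinate volume. Its curvature is $\cR_{jt}{}^i{}_t=\omega^2\delta^i_j$, so $\Pi=\omega^2dt^2$ and $\cW=0$. With $s=|x|$, consider
\begin{equation}\label{static}
g=-V(s)\,dt^2+\partial_i\partial_j\Phi(s)\,dx^idx^j=-V\,dt^2+\Phi''ds^2+s\Phi'\,d\Omega^2 .
\end{equation}
The only component of $\nabla_{[a}g_{b]c}=0$ that is not automatic is $\nabla_ig_{tt}=\nabla_tg_{it}$. It reads
\begin{equation}\label{cod}
V'=\omega^2s\,\Phi''.
\end{equation}

Away from centres and horizons, a static spherically symmetric metric is conformal to its optical metric $-dt^2+d\ell^2+b(\ell)^2d\Omega^2$. Suppose that $\inf b>0$, and choose $\omega>1/\inf b$. With a dot for $d/d\ell$, define
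\[
y=\frac{\dot b+\sqrt{\dot b^2+\omega^2b^2-1}}{b}>0,\qquad
s=e^{\int y\,d\ell},\qquad V=e^{\omega^2\int d\ell/y},\qquad \Phi'=\frac{Vb^2}{s}.
\]
Since $b^2y^2-2b\dot b\,y=\omega^2b^2-1$, we find
\[
\Phi''=\frac{V}{s^2y^2}\big(\omega^2b^2+2b\dot b\,y-b^2y^2\big)=\frac V{s^2y^2}.
\]
Hence $\Phi''ds^2=V\,d\ell^2$, and (\ref{static}) is $V$ times the given optical metric. Moreover $V'=\omega^2V/(sy^2)$, which is (\ref{cod}). Thus (\ref{test}) holds, and we obtain:

\medskip\noindent
(III) \emph{In every dimension $n\ge4$, a massless spin 2 field exists on every Lorentzian Hessian metric, and on every static spherically symmetric region whose optical radius $b$ is bounded away from zero.}
\medskip

Outside a Reissner--Nordstr\"om black hole, $b=r(1-2M/r+e^2/r^2)^{-1/2}$ diverges both at the horizon and at infinity, so it has a positive minimum. The whole exterior therefore carries a massless field, although by Section 4 it is nowhere conformally Einstein. On Schwarzschild the construction gives a field different from linearized GR. Its tensor $\cW$ vanishes, whereas that of GR is the Weyl tensor, and $\cW$ is determined by the action.

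The cases $A=0$ and $\cW=0$ do not exhaust (\ref{main}). On a non-flat vacuum pp-wave with parallel null covector $du$, the tensor $A=\alpha(u)\,du^3$ solves (\ref{main}) for any function $\alpha$, with $\cW\neq0$. Also, the restriction to $n=4$ in (\ref{PA}) is essential. On the product of Kerr with a line, $C=\alpha(z)\,dz^3$ satisfies (\ref{test}), and both $A$ and $\tr R\wedge R$ are non-zero.

\section{Conclusions}

We have found the exact condition, (\ref{main}), for a field with the Pauli--Fierz kinetic term to be massless, with no ansatz for its couplings or its gauge transformations. The conclusion of Deser and Henneaux holds for all non-derivative couplings. In four dimensions it holds, up to a conformal factor, for all lower-order couplings wherever the Pontryagin density is non-zero. It does not hold in general: gauge invariance and two polarizations on the light cone do not by themselves make a spin 2 field a perturbation of GR.

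These are statements about the linear theory on a fixed background. We have not listed all solutions of (\ref{main}) with $A\neq0$, and we make no claim about their stability or about a nonlinear completion. A source for the new fields must obey $D^aT_{ab}+A_{bcd}T^{cd}=0$, which differs from ordinary conservation. Derivations of GR that start from the coupling to matter thus use an input that masslessness alone does not supply.

\begin{thebibliography}{99}
\bibitem{AD} C. Aragone and S. Deser, Nuovo Cim. B {\bf 57} (1980) 33.
\bibitem{DH1} S. Deser and M. Henneaux, ``A note on spin two fields in curved backgrounds,'' Class. Quant. Grav. {\bf 24} (2007) 1683, gr-qc/0611157.
\bibitem{DH2} S. Deser and M. Henneaux, ``Higher spin $m\neq0$ excitations on curved backgrounds and cosmological supergravity,'' addendum to \cite{DH1}, arXiv (December 2021).
\bibitem{T} P. K. Townsend, Phys. Rev. D {\bf 15} (1977) 2802; S. Deser and B. Zumino, Phys. Rev. Lett. {\bf 38} (1977) 1433.
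\bibitem{AD2} C. Aragone and S. Deser, Phys. Lett. B {\bf 86} (1979) 161.
\bibitem{BDS} L. Bernard, C. Deffayet and M. von Strauss, ``Consistent massive graviton on arbitrary backgrounds,'' arXiv:1410.8302.
\bibitem{MV} C. Mazuet and M. S. Volkov, ``Massive gravitons in arbitrary spacetimes,'' arXiv:1708.03554.
\bibitem{BDHS} L. Bernard, C. Deffayet, K. Hinterbichler and M. von Strauss, ``Partially massless graviton on beyond Einstein spacetimes,'' arXiv:1703.02538.
\bibitem{E} M. Eastwood, ``The linearised Einstein equations as a gauge theory,'' arXiv:2210.17293.
\bibitem{Ku} T. Kurose, Tohoku Math. J. {\bf 46} (1994) 427.
\bibitem{Fox} D. J. F. Fox, ``Geometric structures modeled on affine hypersurfaces and generalizations of the Einstein Weyl and affine hypersphere equations,'' arXiv:0909.1897.
\bibitem{AA} S. Amari and J. Armstrong, ``Curvature of Hessian manifolds,'' Diff. Geom. Appl. {\bf 33} (2014) 1, arXiv:1312.1103.
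\bibitem{CKRS} A. Chatzistavrakidis, F. S. Khoo, D. Roest and P. Schupp, ``Tensor Galileons and gravity,'' arXiv:1612.05991.
\bibitem{BX} D. Bai and Y.-H. Xing, ``On the uniqueness of ghost-free special gravity,'' arXiv:1702.05756.
\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III} (Springer, 1985), Section 18.1.
\end{thebibliography}

\end{document}
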